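\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathscr D}
\newcommand{\F}{\mathscr F}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Cox}{\mathrm{Cox}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

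\begin{document}
\allowdisplaybreaks

\title[Ergodicity for interactive superprocesses]{Strong Feller property and exponential ergodicity for superprocesses with interactive branching rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider superprocesses with immigration whose branching rate and growth rate depend on the whole population. The branching rate is positive and regular, but need not be close to a constant. We prove that a drift condition alone implies exponential ergodicity in total variation. If the spatial motion is strong Feller and irreducible, then so is the superprocess, and the Evans--Perkins theorem on mutual absolute continuity holds for it. For such motions, and without immigration, superlinear competition yields a unique quasi-stationary distribution, which attracts all initial laws at a uniform exponential rate. The proofs rest on a coupling in which two populations share one Poisson skeleton.

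\medskip
\noindent\textbf{Keywords:} interactive superprocess; strong Feller property; exponential ergodicity; quasi-stationary distribution; coupling

\noindent\textbf{MSC 2020:} 60J68; 60J25; 60J35; 37A25.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the smoothing properties and the long-time behaviour of \emph{superprocesses with interactive branching rates}. The model is as follows. Let $E$ be a compact subset of the torus $\T^d$, and let $\D$ be the set of restrictions to $E$ of functions in $C^\infty(\T^d)$. Denote by $\M$ the space of finite measures on $E$ with the weak topology. Write $\mu(\phi)=\int\phi\,\dd\mu$ and $\M_R=\{\mu\in\M:\mu(1)\le R\}$. We consider continuous $\M$-valued processes $(X_t)_{t\ge0}$ such that, for every $\phi\in\D$,
\begin{equation}\label{MP}
\begin{split}
X_t(\phi)&=X_0(\phi)+\int_0^t\big[X_s\big(A\phi+b(X_s)\phi\big)+\eta(\phi)\big]\,\dd s+M_t(\phi),\\
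\langle M(\phi)\rangle_t&=\int_0^tX_s\big(\gamma(X_s)\phi^2\big)\,\dd s,
\end{split}
\end{equation}
where $M(\phi)$ is a continuous local martingale. The following assumptions, in which $r=d+2$, are in force throughout.
\begin{itemize}
\item $A$ generates a conservative Feller semigroup $(S_t)_{t\ge0}$ on $E$. The set $\D$ is a core, and $\|A\phi\|_\infty\le C\|\phi\|_{C^2}$ for $\phi\in C^\infty(\T^d)$.
\item $\gamma:\M\to C^r(\T^d)$ satisfies $\gamma\ge\gamma_*>0$, and for every $R$ there is $K_R$ with
\[
\|\gamma(\mu)-\gamma(\nu)\|_{C^r}\le K_R\|\mu-\nu\|_{H^{-r}(\T^d)},\qquad\mu,\nu\in\M_R.
\]
\item $(\mu,x)\mapsto b(\mu)(x)$ is Borel, bounded on each $\M_R\times E$, and bounded above by a constant $B\ge0$.
\item $\eta\in\M$, and $\eta=0$ is allowed.
\end{itemize}
Thus individuals move according to $A$ and immigrate with intensity $\eta$. In the population $\mu$, an individual at $x$ has branching rate $\gamma(\mu)(x)$ and growth rate $b(\mu)(x)$.

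If $\gamma$ and $b$ do not depend on $\mu$, then $X$ is a Dawson--Watanabe superprocess with immigration. If $E$ is one point, it is a nonlinear branching diffusion on $\R_+$. The interactive model goes back to M\'el\'eard and Roelly \cite{MR}. Interaction in $b$ can be removed by Dawson's Girsanov transformation \cite{Da}. Interaction in $\gamma$ cannot, since it changes the quadratic variation, and it also destroys the log-Laplace equation. Uniqueness for various classes of state-dependent rates is proved in \cite{Pe,DM,ABBP,JXY,LXY}. In our setting it is a by-product of the main estimate (Proposition \ref{P:wp}). We write $\Pp_\mu$ for the law of the solution started at $\mu$, and $P_t(\mu,\cdot)$ for its transition function.

\medskip

For Dawson--Watanabe superprocesses the transition function is well understood. Evans and Perkins \cite{EP} proved that the laws of super-Brownian motion at positive times, started from nonzero measures, are all equivalent. Strong Feller and ergodic properties were obtained by Stannat \cite{St}, Friesen \cite{Fr} and Z.~Li \cite{Li}. All these results use the branching property. Without it, ergodic results are known for finitely many types. For one type, with jumps, see P.-S.~Li and Wang \cite{LW} for exponential and strong ergodicity, and P.-S.~Li, Zheng and Zhou \cite{LZZ} for the strong Feller property and quasi-stationarity. A two-type system is treated in \cite{CLW}. Quasi-stationary distributions of finite Lotka--Volterra systems are studied in \cite{CM,CV}.

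As far as we know, it has remained open whether any of these properties holds when the set of types is infinite and the branching rate depends on the population. We show that all of them do. Here is the result for super-Brownian motion with competition; the general statements are in Section \ref{S3}. The total variation norm is normalized so that mutually singular probability measures are at distance $2$.

\begin{theorem}\label{T:main}
Let $E=\T^d$ with any $d\ge1$, let $A=\frac12\Delta$, and let
\[
\gamma(\mu)(x)=G\Big(x,\int J(x,y)\,\mu(\dd y)\Big),\qquad
b(\mu)(x)=b_0(x)-\int k(x,y)\,\mu(\dd y).
\]
Suppose that $G$ and $J$ are smooth, that $b_0$ and $k$ are bounded and Borel, and that $\inf G>0$ and $\inf k>0$. Then there are $C,c>0$ such that the following hold.
\begin{itemize}
\item[$(1)$] For $t>0$, the map $\mu\mapsto P_t(\mu,\cdot)$ is continuous from the weak topology to the total variation norm.
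\item[$(2)$] The measures $P_t(\mu,\cdot)$ with $t>0$ and $\mu\ne0$ have full support and are mutually absolutely continuous.
\item[$(3)$] There is a unique invariant probability measure $\Lambda_*$, and
\[
\sup_{\mu\in\M}\|P_t(\mu,\cdot)-\Lambda_*\|_\Var\le Ce^{-ct}.
\]
\item[$(4)$] If $\eta=0$, there is a unique quasi-stationary distribution $\Lambda_\circ$ on $\M\setminus\{0\}$, and
\[
\sup_{\mu\ne0}\|\Pp_\mu(X_t\in\cdot\mid X_t\ne0)-\Lambda_\circ\|_\Var\le Ce^{-ct}.
\]
\end{itemize}
\end{theorem}

No smallness of the interaction is assumed, and $G$ may be unbounded. The assumptions on the motion and on the competition play different roles, as the next remark shows.

\begin{remark}
(1) Assertion (3) holds for every motion allowed above, even for $A=0$. The other assertions need the motion. Indeed, if $A=0$ and $\eta=0$, the process started at $\delta_x$ remains a multiple of $\delta_x$, so (1), (2) and (4) all fail.

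(2) The uniformity in (3) needs superlinear competition. If $\gamma\equiv1$ and $b\equiv-1$, the total mass is a Cox--Ingersoll--Ross process. At a fixed time it tends to infinity in probability as $\mu(1)\to\infty$.
\end{remark}

Our method is a coupling by change of measure. The usual way to bring two copies together is to add a strong drift to one of them. This fails here, because a Girsanov drift cannot create mass where there is none. Instead, we attach to a solution $X$ a particle system $\Pi$, its skeleton, such that $\Pi_t$ is Poisson with intensity $\lambda_tX_t$ given $X_t$. In the larger filtration, $X$ is pulled towards $\Pi/\lambda$ at a rate of order $\lambda$. We show that two solutions with the same skeleton and the same Gaussian noise are at distance $O(1/\lambda)$ in $H^{-r}$. The skeleton has of order $\lambda^2$ births and deaths per unit time, and the rates which the two solutions assign to them differ by a factor $1+O(1/\lambda)$. Sharing the skeleton therefore costs bounded entropy per unit time, \emph{uniformly in $\lambda$}. Letting $\lambda_t$ blow up at time $T$ makes the solutions meet at time $T$.

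Several ingredients are borrowed. Skeletons go back to Evans and O'Connell \cite{EO}, and their description by coupled stochastic equations is due to Fekete, Fontbona and Kyprianou \cite{FFK}. We construct them by the Markov mapping theorem, as Kurtz and Rodrigues \cite{KR} do for their Poisson representations. Kulik and Scheutzow \cite{KS} used a strong restoring drift to handle non-Lipschitz noise coefficients, and a drift which blows up at the terminal time appears in the work of F.-Y.~Wang \cite{Wa}.

\medskip

Section \ref{S2} reduces the problem to bounded coefficients and constructs the coupling. Section \ref{S3} states the general results. Section \ref{S4} proves them and deduces Theorem \ref{T:main}.

\section{The martingale problem and its coupling process}\label{S2}

We first collect some standard facts on \eqref{MP}, and then couple two arbitrary solutions. The construction does not use uniqueness.

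\subsection{Existence and reduction to bounded coefficients}

Write $m_t=X_t(1)$ and $\tau_R=\inf\{t:m_t\ge R\}$. Taking $\phi=1$ in \eqref{MP}, we get for any solution started at $\mu$
\begin{equation}\label{nonexp}
\Pp(\tau_R\le t)\le R^{-1}e^{Bt}\big(\mu(1)+t\eta(1)\big).
\end{equation}
We speak of the \emph{basic case} if, for some $K$ and all $\mu,\nu\in\M$,
\begin{equation}\label{basic}
b=0,\qquad\|\gamma(\mu)\|_{C^r}\le K,\qquad\|\gamma(\mu)-\gamma(\nu)\|_{C^r}\le K\|\mu-\nu\|_{H^{-r}}.
\end{equation}
In this case \eqref{MP} is the martingale problem for the operator
\[
e^{-\mu(\phi)}\longmapsto\ell(\mu,\phi)e^{-\mu(\phi)},\qquad
\ell(\mu,\phi)=\mu\big(\tfrac12\gamma(\mu)\phi^2-A\phi\big)-\eta(\phi),\qquad 0<\phi\in\D.
\]
The $H^{-r}$ norm induces the weak topology on the locally compact space $\M$. Hence this is a densely defined conservative diffusion operator on $C_0(\M)$ with the positive maximum principle, and solutions exist by \cite[Theorems 4.5.4 and 4.3.8]{EK}; see also \cite{MR}. The coefficients are continuous and grow at most linearly, so the laws of the solutions started at $\mu$ form a compact convex set.

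For general $\gamma$, put
\[
\gamma^R(\mu)=\gamma_*+\big(1\wedge(R+1-\mu(1))^+\big)\big(\gamma(\mu)-\gamma_*\big).
\]
The pair $(\gamma^R,0)$ satisfies \eqref{basic}, and $\gamma^R=\gamma$ on $\M_R$.

\begin{proposition}\label{P:red}
Suppose that uniqueness in law holds in the basic case, and let $\Pp^R_\mu$ be the law for $(\gamma^R,0)$. Then \eqref{MP} is well posed in general, and its solution is strong Markov. Moreover:
\begin{itemize}
\item[$(1)$] the laws for two different choices of $b$ are equivalent on each $\F_t$;
\item[$(2)$] $\Pp_\mu$ and $\Pp^R_\mu$ are equivalent on $\F_{t\wedge\tau_R}$, and for $\mu\in\M_{R-1}$ their total variation distance on $\F_t$ is at most $C_R\sqrt t$.
\end{itemize}
\end{proposition}

\begin{proof}
Extend $M$ to a martingale measure. The integral of $b(X)/\gamma(X)$ against it has quadratic variation at most $C_Rt$ at time $t\wedge\tau_R$. Girsanov's theorem therefore gives a bijection between the solutions stopped at $\tau_R$ for $(\gamma,b)$ and those for $(\gamma^R,0)$. Corresponding laws are equivalent on $\F_{t\wedge\tau_R}$, with relative entropy at most $C_Rt$. Well-posedness follows from \eqref{nonexp} by localization, and it implies the strong Markov property \cite[Sections 4.4 and 4.6]{EK}. Letting $R\to\infty$ gives (1). For $\mu\in\M_{R-1}$, Chebyshev's inequality gives $\Pp^R_\mu(\tau_R\le t)\le C_Rt$. Together with Pinsker's inequality, this proves (2).
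\end{proof}

\subsection{Coupling through a common skeleton}\label{S22}

In this subsection we are in the basic case. Give $H^r(\T^d)$ the inner product
\begin{equation}\label{inner}
(\phi,\psi)=\sum_{|\alpha|\le r}\eps^{2|\alpha|}\int_{\T^d}\partial^\alpha\phi\,\partial^\alpha\psi\,\dd x,
\end{equation}
and let $\Hh$ be its dual, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Since $r>2+d/2$, every finite signed measure $\sigma$ on $E$ satisfies
\begin{equation}\label{embed}
\|\sigma\|+\|A^*\sigma\|\le C\|\sigma\|_\Var,\qquad|\sigma(1)|\le C\|\sigma\|.
\end{equation}
Define a Hilbert--Schmidt operator on $\Hh$ by
\[
\Sigma(\mu)=\Big(\int\gamma(\mu)(x)\,\delta_x\otimes\delta_x\,\mu(\dd x)\Big)^{1/2}.
\]
Let $c_*\ge1\vee(4/\gamma_*)$. The small constant $\eps$ and the large constant $c_*$ will be fixed in Lemmas \ref{L:hilbert} and \ref{L:key}. They depend only on $d$, $A$, $K$ and $\gamma_*$.

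A bounded nondecreasing function $\lambda\in C^1(\R_+)$ is called \emph{admissible} if $\lambda_0\ge c_*$ and $\dot\lambda\le\lambda^2/c_*$. For such $\lambda$, put
\begin{equation}\label{rates}
\beta^+_s(\mu)=\frac{\lambda_s\gamma(\mu)}2,\qquad
\beta^-_s(\mu)=\frac{\lambda_s\gamma(\mu)}2-\frac{\dot\lambda_s}{\lambda_s},\qquad\text{so that}\quad
\beta_s^\pm\ge\frac{\gamma_*\lambda_s}4 .
\end{equation}
Let $\N$ be the space of finite counting measures on $E$. For $\pi=\sum_i\delta_{x_i}\in\N$, write $g^\pi=\prod_ig(x_i)$. We denote by $\Poi(\mu)$ the Poisson law with intensity $\mu$, and we put $\Cox(\xi)=\Ee\,\Poi(\xi)$ for a random measure $\xi$.

We use the following case of the Markov mapping theorem; see \cite{Ku} and \cite[Theorem A.15]{KR}, and \cite[Section 4.3]{EK} for the regularity of paths. Let $\mathcal S$ be a locally compact separable metric space. Let $\mathcal A$ be a conservative operator on $C_0(\mathcal S)$ with the positive maximum principle, whose domain is a dense subalgebra. Let $q$ be a continuous map from $\mathcal S$ to a Polish space, and let $\alpha$ be a Markov kernel with $\alpha(y,q^{-1}(y))=1$. Suppose that $Y$ is a continuous process and that $\alpha F(Y_t)-\int_0^t\alpha\mathcal AF(Y_s)\,\dd s$ is a martingale for all $F$ in the domain. Then the martingale problem for $\mathcal A$ has a c\`adl\`ag solution $Z$ such that $q(Z)$ has the law of $Y$, and $Z_t$ has conditional law $\alpha(q(Z_t),\cdot)$ given $q(Z_t)$.

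\begin{proposition}\label{P:skel}
Let $\lambda$ be admissible. Any solution of \eqref{MP} can be realized as the first component of a c\`adl\`ag process $(X,\Pi)$ in $\M\times\N$ such that $\Pi_s$ has law $\Poi(\lambda_sX_s)$ given $X_s$, for every $s$. In the filtration of the pair, the following hold.
\begin{itemize}
\item[$(1)$] Equation \eqref{MP} holds with the additional drift $(\Pi_s-\lambda_sX_s)(\gamma(X_s)\phi)$.
\item[$(2)$] For $g\in\D$ with $0<g<1$, the process $g^{\Pi_s}$ is a semimartingale with drift
\[
g^{\Pi_s}\Big[\Pi_s\Big(\frac{Ag}g+\beta_s^+(X_s)(g-1)+\beta_s^-(X_s)\Big(\frac1g-1\Big)\Big)-\lambda_s\eta(1-g)\Big].
\]
Its bracket with each $X(\phi)$ vanishes.
\item[$(3)$] The number $\Pi_s(1)$ changes only by the addition or the removal of one atom. These events have the intensity measures $\beta^+_s(X_s)\Pi_{s-}+\lambda_s\eta$ and $\beta^-_s(X_s)\Pi_{s-}$, respectively.
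\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathcal S=\R_+\times\M\times\N$. Consider $F(s,\mu,\pi)=e^{-us-\mu(\phi)}g^\pi$, where $u>0$, $\phi,g\in\D$, $\phi>0$ and $0<g<1$. These functions span a dense subalgebra of $C_0(\mathcal S)$. Define
\begin{align*}
\mathcal AF&=F\big[-u+\ell(\mu,\phi)+\lambda_s\mu(\gamma\phi)-\lambda_s\eta(1-g)+\pi(w)\big],\\
w&=-\gamma\phi+Ag/g+\beta^+(g-1)+\beta^-(1/g-1),
\end{align*}
with the coefficients evaluated at $(s,\mu)$. Then $\mathcal AF\in C_0(\mathcal S)$. Freeze the coefficients at a point of $\mathcal S$. At that point, $\mathcal A$ is the sum of $\partial_s$, of the generator of a superprocess with immigration $\eta+\gamma\pi$ acting on $\mu$, and of the generator of a branching particle system with immigration acting on $\pi$. So $\mathcal A$ extends linearly and satisfies the positive maximum principle. For $F_n=e^{-(s+\mu(1)+\pi(1))/n}$ we have $(F_n,\mathcal AF_n)\to(1,0)$ boundedly and pointwise, so $\mathcal A$ is conservative.

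Let $\alpha$ average $\pi$ over $\Poi(\lambda_s\mu)$. Under this law, $g^\pi$ has mean $e^{-\lambda_s\mu(1-g)}$, and $g^\pi\pi(w)$ has mean $\lambda_s\mu(gw)e^{-\lambda_s\mu(1-g)}$. By \eqref{rates},
\[
\lambda\gamma\phi+\lambda gw=\lambda\gamma\phi(1-g)+\lambda Ag+\tfrac12\gamma\lambda^2(1-g)^2-\dot\lambda(1-g).
\]
With $\psi_s=\phi+\lambda_s(1-g)$, it follows that
\[
\alpha F=e^{-us-\mu(\psi_s)},\qquad
\alpha\mathcal AF=\big[-u-\mu(\dot\psi_s)+\ell(\mu,\psi_s)\big]\alpha F.
\]
By It\^o's formula, the Markov mapping theorem applies to $Y_s=(s,X_s)$. This gives the pair $(X,\Pi)$ and the Poisson property.

Now stop when $X(1)+\Pi(1)$ becomes large, and let $u\to0$. Letting $g\to1$, and using $\phi$ and $2\phi$, identifies the drift and the bracket of $X(\phi)$. This is (1). Letting $\phi\to0$ gives the drift in (2). The bracket vanishes because $\mathcal A$ obeys the Leibniz rule on the product of $e^{-\mu(\phi)}$ and $g^\pi$.

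For (3), replace $g$ by $zg$ in (2) and take the coefficient of $z^n$. This gives the drift of $H(\Pi)$, where $H(\pi)=\I_{\{\pi(1)=n\}}g^\pi$. Integrate $\I_{\{\Pi_{s-}(1)\ne n\}}$ against $H(\Pi)$. Since $\Pi(1)$ is piecewise constant, the integral is $\sum_{s\le t}\I_{\{\Pi_{s-}(1)\ne n\}}H(\Pi_s)$. Its compensator is therefore
\[
\int_0^t\I_{\{\Pi_s(1)\ne n\}}\Big[\int H(\Pi_s+\delta_x)(\beta^+\Pi_s+\lambda_s\eta)(\dd x)+\int H(\Pi_s-\delta_x)(\beta^-\Pi_s)(\dd x)\Big]\dd s.
\]
The functions $g^\pi$ determine measures on $\{\pi(1)=n\}$, and (3) follows.
\end{proof}

Next we make the skeleton autonomous. We call \emph{reference system} the particle system in which particles move independently according to $A$, split in two at rate $1$, die at rate $1$, and immigrate with intensity $\eta$. With $\vartheta=\dd\pi/\dd(\pi+\eta)$, put
\[
\varrho^+_s(\mu,\pi,\cdot)=\vartheta\beta_s^+(\mu)+(1-\vartheta)\lambda_s,\qquad
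\varrho_s^-(\mu,\pi,\cdot)=\beta_s^-(\mu).
\]
These are the densities of the intensities in Proposition \ref{P:skel}(3) with respect to $\pi+\eta$ and $\pi$. They are bounded above and away from zero. Define
\begin{align*}
L_s(X,\Pi)={}&\prod_{u\le s}\varrho_u^\pm(X_u,\Pi_{u-},x_u)\\
&\times\exp\Big(-\int_0^s\big[\Pi_u\big(\beta_u^+(X_u)+\beta_u^-(X_u)-2\big)+(\lambda_u-1)\eta(1)\big]\dd u\Big).
\end{align*}
The product runs over the times $u$ at which an atom $x_u$ is added or removed.

\begin{proposition}\label{P:ref}
Fix $t>0$, and let $\Pp$ be the law of $(X,\Pi)$ on $[0,t]$. Then $\Qq=L_t(X,\Pi)^{-1}\Pp$ is a probability measure. On an extension of the space there is a cylindrical $\Qq$-Wiener process $W$ on $\Hh$ such that
\begin{equation}\label{SDE}
\dd X_s=\big[A^*X_s+\eta+\gamma(X_s)(\Pi_s-\lambda_sX_s)\big]\dd s+\Sigma(X_s)\,\dd W_s.
\end{equation}
Under $\Qq$, the pair $(\Pi,W)$ is Markov in the filtration of $(X,\Pi,W)$. Its transition function is that of the reference system and an independent Wiener process.
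\end{proposition}

\begin{proof}
The process $1/L$ is the stochastic exponential of the compensated sum of the numbers $1/\varrho^\pm-1$. Let $\sigma_n$ be the first time at which $\Pi_0(1)$ plus the number of events is at least $n$. Stopped at $\sigma_n$, the process $1/L$ is a bounded martingale. Under the measure which it defines, events occur before $\sigma_n$ at total rate $2\Pi_s(1)+\eta(1)$. By Gronwall's inequality, applied conditionally on $\Pi_0$, the probability of $\{\sigma_n\le t\}$ under this measure tends to $0$. Hence $1/L$ is a martingale.

It has finite variation. So, by Girsanov's theorem, assertion (1) of Proposition \ref{P:skel} remains true under $\Qq$, and (2) and (3) hold with $\beta^\pm$ and $\lambda$ replaced by $1$. By \eqref{embed}, $X$ is a continuous semimartingale in $\Hh$ whose martingale part has covariance $\int\Sigma(X_s)^2\,\dd s$. The representation theorem \cite[Theorem 8.2]{DZ} gives \eqref{SDE}. The process $W$ is built from this martingale part and an independent Wiener process, so its bracket with each $g^\Pi$ vanishes.

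For $g\in\D$ with $0<g<1$, let $v$ solve $\dot v=Av+(1-v)^2$, $v_0=g$. Since $g\in D(A)$ and the nonlinearity is smooth, $v$ is a classical solution in $C(E)$, and $0<v<1$. Since $\D$ is a core, (2) extends to $v$. Thus, for $t'\le t$,
\[
(v_{t'-s})^{\Pi_s}\exp\Big(-\int_0^{t'-s}\eta(1-v_u)\,\dd u\Big),\qquad s\le t',
\]
is a bounded $\Qq$-martingale orthogonal to $W$. Its product with $\exp(iW_s(h)+s\|h\|^2/2)$ is then a martingale for every $h\in\Hh$. The displayed expression is the generating functional of the reference system, so the last assertion follows.
\end{proof}

We can now define the coupling.

\begin{proposition}\label{P:coup}
Let $X^1$ and $X^2$ be solutions of \eqref{MP}, with skeletons $\Pi^1$ and $\Pi^2$ for the same admissible $\lambda$. Fix $t>0$, and suppose that
\[
p:=1-\tfrac12\|\Cox(\lambda_0X^1_0)-\Cox(\lambda_0X^2_0)\|_\Var\ge\tfrac12 .
\]
There is a filtered space carrying processes $X,Y,\Pi,W$ on $[0,t]$ and probability measures $\Qq$, $\Pp^1=L_t(X,\Pi)\Qq$ and $\Pp^2=L_t(Y,\Pi)\Qq$, such that:
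\begin{itemize}
\item[$(1)$] $L(X,\Pi)$ and $L(Y,\Pi)$ are $\Qq$-martingales, and $\Pi$ is a reference system under $\Qq$;
\item[$(2)$] under $\Pp^1$, the process $W$ is Wiener, and both $X$ and $Y$ satisfy \eqref{SDE};
\item[$(3)$] $p\,\Pp^1((X,\Pi)\in\cdot)\le\Pp((X^1,\Pi^1)\in\cdot)$ and $p\,\Pp^2((Y,\Pi)\in\cdot)\le\Pp((X^2,\Pi^2)\in\cdot)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Gamma_i=\Cox(\lambda_0X_0^i)$, which is the law of $\Pi^i_0$. Multiply the measure given by Proposition \ref{P:ref} for $X^i$ by
\[
\frac1p\,\frac{\dd(\Gamma_1\wedge\Gamma_2)}{\dd\Gamma_i}(\Pi_0^i)\le\frac1p .
\]
This changes only the initial law. The pairs $(\Pi^i,W^i)$ now have the same law for $i=1,2$.

We apply the Yamada--Watanabe construction; see \cite{Ku2}. Under $\Qq$, let $\Xi=(\Pi,W)$ have this common law. Given $\Xi$, let $X$ and $Y$ be independent, with the conditional laws of $X^1$ and $X^2$. By the Markov property in Proposition \ref{P:ref}, the conditional law of $(X_u)_{u\le s}$ given $\Xi$ depends only on $(\Xi_u)_{u\le s}$. The same is true for $Y$, and hence for $(X,Y)$. So $\Xi$ keeps its Markov property in the joint filtration, and both $X$ and $Y$ satisfy \eqref{SDE}.

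The processes $L(X,\Pi)$ and $L(Y,\Pi)$ are positive local martingales of mean one, hence martingales. They have finite variation, so $W$ remains a Wiener process under $\Pp^1$. Assertion (3) holds by construction.
\end{proof}

\section{Strong Feller property and exponential convergence in total variation}\label{S3}

We return to the general assumptions stated below \eqref{MP}. The following preliminary fact gives a meaning to $P_t$.

\begin{proposition}\label{P:wp}
Uniqueness in law holds in the basic case. Hence the conclusions of Proposition $\ref{P:red}$ are valid.
\end{proposition}

The first two theorems describe the transition function at a fixed time. We call the motion \emph{strong Feller} if $S_t$ maps bounded Borel functions to continuous functions for all $t>0$. We call it \emph{irreducible} if $S_t(x,O)>0$ for all $t>0$, all $x\in E$ and all nonempty open $O\subset E$.

\begin{theorem}\label{T:SF}
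$(1)$ For every $R$ there is $C_R$ such that, for all $\mu,\nu\in\M_R$ and $t>0$,
\[
\|P_t(\mu,\cdot)-P_t(\nu,\cdot)\|_\Var\le C_R\big(\|\mu-\nu\|_\Var^{1/3}+t^{-1}\|\mu-\nu\|_\Var\big).
\]
$(2)$ If the motion is strong Feller and $\mu_n\to\mu$ weakly, then $\|P_t(\mu_n,\cdot)-P_t(\mu,\cdot)\|_\Var\to0$ for every $t>0$.
\end{theorem}

\begin{theorem}\label{T:EP}
If the motion is irreducible, then $P_t(\mu,\cdot)$ has support $\M$ for all $t>0$ and $\mu\ne0$. If it is also strong Feller, then all these measures are mutually absolutely continuous.
\end{theorem}

The next theorem needs neither of these two properties of the motion.

\begin{theorem}\label{T:erg}
$(1)$ Suppose that there are a strictly positive $\phi\in\D$ and $k_1,k_2>0$ with
\begin{equation}\label{drift1}
\mu\big(A\phi+b(\mu)\phi\big)\le k_1-k_2\,\mu(\phi),\qquad\mu\in\M.
\end{equation}
Then there is a unique invariant probability measure $\Lambda_*$, and for some $C,c>0$,
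\[
\|P_t(\mu,\cdot)-\Lambda_*\|_\Var\le C(1+\mu(1))e^{-ct},\qquad\mu\in\M,\ t\ge0.
\]
$(2)$ Suppose that there are $k_1,k_2>0$ and $\delta>1$ with
\begin{equation}\label{drift2}
\mu(b(\mu))\le k_1-k_2\,\mu(1)^\delta,\qquad\mu\in\M.
\end{equation}
Then the same bound holds without the factor $1+\mu(1)$.
\end{theorem}

Both conditions restrict only large populations. They involve no monotonicity or continuity of $b$, and they do not involve $\gamma$ or $\eta$. Condition \eqref{drift2} corresponds to the superlinear condition used for one type in \cite[Theorem 1.1]{LW}.

If $\eta=0$, the zero measure is absorbing and $\Lambda_*=\delta_0$. One then conditions on survival. A probability measure $\Lambda$ on $\M^\circ=\M\setminus\{0\}$ is \emph{quasi-stationary} if $\Pp_\Lambda(X_t\in\cdot\mid X_t\ne0)=\Lambda$ for all $t$.

\begin{theorem}\label{T:QSD}
Suppose that $\eta=0$, that the motion is strong Feller and irreducible, and that \eqref{drift2} holds. Then there is a unique quasi-stationary distribution $\Lambda_\circ$. There are $C,c>0$ such that, for every probability measure $\Lambda$ on $\M^\circ$,
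\[
\|\Pp_\Lambda(X_t\in\cdot\mid X_t\ne0)-\Lambda_\circ\|_\Var\le Ce^{-ct},\qquad t\ge0.
\]
\end{theorem}

Every compact subset of a Euclidean space embeds in a torus, which gives the following examples.

\begin{example}
(1) All the theorems apply to a smooth elliptic diffusion on a closed connected manifold, and to an isotropic stable process on $\T^d$.

(2) Theorems \ref{T:SF}(1) and \ref{T:erg} also apply to any L\'evy process on $\T^d$, and to any bounded Feller mutation operator on a compact set of traits in $\R^d$.
\end{example}

\section{Proofs}\label{S4}

\subsection{Lemmas}

The first four lemmas concern the basic case and use the notation of Subsection \ref{S22}.

\begin{lemma}\label{L:hilbert}
If $\eps$ in \eqref{inner} is small enough, then for all $\sigma\in\Hh$, $f\in C^r(\T^d)$ and $\mu,\nu\in\M$:
\begin{itemize}
\item[$(1)$] $\|f\sigma\|\le C\|f\|_{C^r}\|\sigma\|$ and $\langle\gamma(\mu)\sigma,\sigma\rangle\ge\frac12\gamma_*\|\sigma\|^2$;
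\item[$(2)$] $\|\Sigma(\mu)-\Sigma(\nu)\|_{\rm HS}^2\le C(1+\mu(1))\|\mu-\nu\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The first bound follows from the Leibniz rule by duality. The Leibniz rule also gives
\[
(f\phi,\phi)\ge\big(\min f-C_d\,\eps\|f\|_{C^r}\big)(\phi,\phi),\qquad\eps\le1.
\]
If $\sigma=(\phi,\cdot)$, then $\langle f\sigma,\sigma\rangle=(f\phi,\phi)$ and $\|\sigma\|^2=(\phi,\phi)$. So it suffices to take $C_d\,\eps K\le\gamma_*/2$.

(2) Let $\sigma=\gamma(\mu)\mu-\gamma(\nu)\nu=(\gamma(\mu)-\gamma(\nu))\mu+\gamma(\nu)(\mu-\nu)$. By (1), $\|\sigma\|\le C(1+\mu(1))\|\mu-\nu\|$. The Powers--St{\o}rmer inequality \cite[Lemma 4.1]{PS} bounds $\|\Sigma(\mu)-\Sigma(\nu)\|_{\rm HS}^2$ by the trace norm of $\Sigma(\mu)^2-\Sigma(\nu)^2$. This trace norm equals $\sup_T|\sigma(g_T)|$, where $T$ runs over the contractions of $\Hh$ and $g_T(x)=\langle T\delta_x,\delta_x\rangle$. It remains to bound $g_T$ in $H^r$.

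The characters $e_n$, $n\in\mathbb Z^d$, are orthogonal for \eqref{inner}. Write their norms as $1/w_n$, so that $w_n\asymp(1+|n|)^{-r}$. In the corresponding orthonormal basis of the complexification of $\Hh$, the vector $\delta_x$ has coordinates $w_ne_n(x)$. Hence $g_T=\sum_{m,n}T_{mn}w_mw_ne_{n-m}$. Since $w_mw_n\le Cw_{n-m}(w_m+w_n)$,
\[
\frac{|\widehat{g_T}(j)|}{w_j}\le C\sum_mw_m|T_{m,m+j}|+C\sum_nw_n|T_{n-j,n}|.
\]
The rows and columns of $T$ have $\ell^2$ norm at most $1$. By Minkowski's inequality, the $\ell^2$ norm in $j$ of the right-hand side is at most $2C\sum_nw_n$. This is finite because $r>d$.
\end{proof}

The following is the main estimate. Its constant does not depend on $\lambda$.

\begin{lemma}\label{L:key}
Let $c_*$ be large enough. In the setting of Proposition $\ref{P:coup}$, put $U=X-Y$ and $\tau=\inf\{s:X_s(1)\ge R\}$. Let $\mathcal H$ be the relative entropy of $\Pp^1$ with respect to $\Pp^2$ on $\F_{t\wedge\tau}$. Then
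\[
\sup_{s\le t}\lambda_s\,\Ee^1\big[\|U_s\|^2;\,s<\tau\big]+\mathcal H\le C_R\big(\lambda_0\,\Ee^1\|U_0\|^2+t\big),
\]
where $C_R$ does not depend on $\lambda$, on $t$ or on the two solutions.
\end{lemma}

\begin{proof}
Put $D=\Pi-\lambda X$ and $\Theta=1+\|D\|^2/\lambda$. Since $\|\delta_x\|$ is bounded, the formula for the fourth moment of a compensated Poisson integral gives
\[
\int\|\pi-\lambda\mu\|^4\,\Poi(\lambda\mu)(\dd\pi)\le C\big(\lambda\mu(1)+\lambda^2\mu(1)^2\big).
\]
The Poisson property, Proposition \ref{P:coup}(3) and $\lambda\ge1$ now yield
\begin{equation}\label{theta}
\Ee^1[\Theta_s^2;\,s<\tau]\le C_R.
\end{equation}

Let $\zeta=\gamma(X)-\gamma(Y)$, so that $\|\zeta\|_{C^r}\le C(1\wedge\|U\|)$. By \eqref{SDE},
\[
\dd U=\big[A^*U-\lambda\gamma(Y)U+\zeta D\big]\dd s+\big(\Sigma(X)-\Sigma(Y)\big)\dd W.
\]
We bound the four terms in the drift of $\|U\|^2$ before time $\tau$. By \eqref{embed}, $\|U\|_\Var\le X(1)+Y(1)\le2R+C\|U\|$. Hence
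\[
2\langle U,A^*U\rangle\le C_R\|U\|+C_0\|U\|^2,
\]
where $C_0$ does not depend on $R$. We take $c_*\ge8C_0/\gamma_*$, so that $C_0\le\gamma_*\lambda/8$. By Lemma \ref{L:hilbert},
\begin{gather*}
-2\lambda\langle U,\gamma(Y)U\rangle\le-\gamma_*\lambda\|U\|^2,\qquad
\|\Sigma(X)-\Sigma(Y)\|^2_{\rm HS}\le C_R\|U\|,\\
2\langle U,\zeta D\rangle\le C_1\|U\|\,(1\wedge\|U\|)\,\|D\|.
\end{gather*}
Young's inequality gives $C_1\|D\|\le\gamma_*\lambda/8+C\Theta$. So the last term is at most $\gamma_*\lambda\|U\|^2/8+C\Theta\|U\|$. Altogether, the drift of $\|U\|^2$ is at most
\[
-\tfrac34\gamma_*\lambda\|U\|^2+C_R\Theta\|U\|\le-\tfrac12\gamma_*\lambda\|U\|^2+C_R\Theta^2/\lambda.
\]
As $\dot\lambda\le\gamma_*\lambda^2/4$, the drift of $\lambda\|U\|^2$ is at most $-\frac14\gamma_*\lambda^2\|U\|^2+C_R\Theta^2$. By localization, Fatou's lemma and \eqref{theta}, for $s\le t$,
\begin{equation}\label{energy}
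\Ee^1\big[\lambda_{s\wedge\tau}\|U_{s\wedge\tau}\|^2\big]+\frac{\gamma_*}4\,\Ee^1\int_0^{s\wedge\tau}\lambda_u^2\|U_u\|^2\,\dd u\le\lambda_0\Ee^1\|U_0\|^2+C_Rs.
\end{equation}

We turn to the entropy. The density of $\Pp^1$ with respect to $\Pp^2$ is $L(X,\Pi)/L(Y,\Pi)$. Under $\Pp^1$, the additions and removals have the intensities determined by $X$. With $\Psi(a,a')=a\log(a/a')-a+a'$, this gives
\[
\mathcal H=\Ee^1\int_0^{t\wedge\tau}\Big[(\Pi+\eta)\big(\Psi(\varrho^+(X),\varrho^+(Y))\big)+\Pi\big(\Psi(\varrho^-(X),\varrho^-(Y))\big)\Big]\dd s.
\]
We have $\Psi(a,a')\le(a-a')^2/a'$. Also $\varrho^+(X)-\varrho^+(Y)=\vartheta\lambda\zeta/2$ and $\varrho^+(Y)\ge\vartheta\gamma_*\lambda/4$, and the same holds for $\varrho^-$ with $1$ in place of $\vartheta$. Therefore the integrand is at most
\[
2\gamma_*^{-1}\lambda\,\Pi(\zeta^2)\le C\lambda\,\Pi(1)\,(1\wedge\|U\|)^2.
\]
Before time $\tau$ we have $\Pi(1)\le\lambda R+C\|D\|\le C_R(\lambda+\Theta)$. So the integrand is at most
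\[
C_R\big(\lambda^2\|U\|^2+\lambda\Theta\|U\|\big)\le2C_R\big(\lambda^2\|U\|^2+\Theta^2\big).
\]
Now \eqref{theta} and \eqref{energy} give the bound on $\mathcal H$.
\end{proof}

\begin{lemma}\label{L:TV}
Let $X^1$ and $X^2$ be solutions, let $T\in(0,1]$ and $\lambda_0=c_*/T$. For all $\mu\in\M$ and $R>0$,
\begin{align*}
&\|\Pp(X^1_T\in\cdot)-\Pp(X^2_T\in\cdot)\|_\Var\\
&\qquad\le2\|\Cox(\lambda_0X_0^1)-\Cox(\lambda_0X_0^2)\|_\Var+2\,\Pp\Big(\sup_{s\le T}X^1_s(1)\ge R\Big)\\
&\qquad\quad+C_R\Big(T+\frac1T\sum_{i=1,2}\Ee\|X_0^i-\mu\|^2\Big)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
We may assume $p\ge1/2$, since otherwise the first term exceeds $2$. Fix $t<T$, and take an admissible $\lambda$ with $\lambda_s=c_*/(T-s)$ on $[0,t]$. The measures $\Pp^1$ and $\Pp^2$ agree on $\F_0$, so Proposition \ref{P:coup}(3) gives
\[
\Ee^1\|U_0\|^2\le4\sum_i\Ee\|X_0^i-\mu\|^2.
\]
We may assume that this is finite. Let $f:\M\to[0,1]$ be Lipschitz for $\|\cdot\|$. By Proposition \ref{P:coup}(3) again,
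\[
\Ee f(X_t^1)-\Ee f(X_t^2)\le1-p+p\big(\Ee^1f(X_t)-\Ee^2f(Y_t)\big).
\]
The variable $f(Y_t)\I_{\{t<\tau\}}$ is $\F_{t\wedge\tau}$-measurable. Hence, by Pinsker's inequality,
\[
\Ee^1f(X_t)-\Ee^2f(Y_t)\le\Pp^1(\tau\le t)+{\rm Lip}(f)\,\Ee^1[\|U_t\|;\,t<\tau]+\sqrt{\mathcal H/2}.
\]
Apply Lemma \ref{L:key} and let $t\uparrow T$. The middle term tends to $0$, since $\lambda_t\to\infty$. Also $\Ee f(X^i_t)\to\Ee f(X^i_T)$, since the paths are continuous. The supremum of $\Ee f(X_T^1)-\Ee f(X_T^2)$ over all such $f$ is half the total variation distance, and the lemma follows.
\end{proof}

\begin{lemma}\label{L:cox}
Let $X$ be a solution started at $\mu\in\M_R$, and let $\lambda\ge c_*$ be constant. For $s\le1$,
\[
\Ee\|X_s-\mu\|^2\le C_Rs,\qquad\|\Cox(\lambda X_s)-\Poi(\lambda\mu S_s)\|_\Var\le C_{R,\lambda}\,s.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{MP}, \eqref{embed} and $\sup_{s\le1}\Ee m_s^2\le C_R$. For the second, use Proposition \ref{P:ref} on $[0,s]$. Given $\Pi_0$, the $\Qq$-probability that no atom is added or removed is $e^{-s(2\Pi_0(1)+\eta(1))}$. On this event $L_s\ge e^{-C_\lambda s(1+\Pi_0(1))}$. Hence $\|\Pp-\Qq\|_\Var=2\,\Ee_\Qq(1-L_s)^+\le C_{R,\lambda}s$.

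Under $\Pp$, the law of $\Pi_s$ is $\Cox(\lambda X_s)$. Under $\Qq$, it is that of the reference system started from $\Poi(\lambda\mu)$. Outside an event of probability at most $C_{R,\lambda}s$, this system coincides with a system of particles which only move. The latter has law $\Poi(\lambda\mu S_s)$ at time $s$.
\end{proof}

The last lemma concerns the total mass, under the general assumptions.

\begin{lemma}\label{L:mass}
Let $a=2(1+2B)/\gamma_*$. For solutions started at $\mu$, the following hold.
\begin{itemize}
\item[$(1)$] $\inf_{\mu\in\M_R}\Pp_\mu(m_1\le\rho)>0$ for all $R,\rho>0$.
\item[$(2)$] If $\eta=0$, then $\Pp_\mu(m_t=0)\ge e^{-a\mu(1)/t}$ for $0<t\le1$.
\item[$(3)$] Under \eqref{drift2}, $\sup_{\mu}\Ee_\mu m_t<\infty$ for every $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t,z\in(0,1]$ and $v_s=a/(t+z-s)$ for $s\le t$. Then $v\ge a/2$ and $\dot v=v^2/a$, so $\frac12\gamma_*v^2-Bv-\dot v\ge0$. By It\^o's formula, $\exp(-v_sm_s+\eta(1)\int_0^sv_u\,\dd u)$ is a bounded submartingale. Thus
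\[
\Ee_\mu e^{-am_t/z}\ge(z/2)^{a\eta(1)}e^{-a\mu(1)/t}.
\]
The left-hand side is at most $\Pp_\mu(m_t\le\rho)+e^{-a\rho/z}$. Taking $z$ small gives (1), and letting $z\to0$ gives (2).

For (3), let $\delta'=\delta/(\delta-1)$. By Young's inequality, $\delta's^{\delta'-1}m-k_2s^{\delta'}m^\delta\le C$ for all $s,m\ge0$. So the drift of $s^{\delta'}m_s$ is at most $C(1+s^{\delta'})$. This process is nonnegative and starts at $0$, and (3) follows.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Proposition $\ref{P:wp}$]
Let $P$ and $P'$ be the laws of two solutions started at $\mu$. By the Krein--Milman theorem we may choose $P'$ extreme, and it suffices to prove $P=P'$.

Couple the two solutions on $[0,t]$ with a constant $\lambda$. Then $p=1$ and $U_0=0$. Lemma \ref{L:key} gives $\mathcal H\le C_Rt$ and $\Ee^1[\|U_s\|^2;\,s<\tau]\le C_Rt/\lambda$. Let $f$ be a Lipschitz function, with values in $[0,1]$, of the path at finitely many times in $[0,t]$. By the entropy inequality, for $n\ge1$,
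\[
n\,\Ee^1[f(Y);\,t<\tau]\le\mathcal H+\log\Ee^2e^{nf(Y)}\le C_Rt+e^nP'(f).
\]
Letting $\lambda\to\infty$, we obtain
\[
P(f)\le P(\tau_R\le t)+n^{-1}\big(C_Rt+e^nP'(f)\big).
\]
By density in $L^1(P+P')$, this holds for every $\F_t$-measurable $f$ with values in $[0,1]$. If $P'(f)=0$, let $n\to\infty$ and then $R\to\infty$. We conclude that $P\ll P'$ on each $\F_t$.

A solution is a law under which the continuous processes $M(\phi)$ and $M(\phi)^2-\int X_s(\gamma(X_s)\phi^2)\,\dd s$ are local martingales. Since $P'$ is extreme, the Jacod--Yor theorem \cite[Theorem 11.2]{Ja} says that $\F_0$ is trivial and that these processes and the constants generate the martingale space $H^1(P')$ as a stable subspace. In particular, all $P'$-martingales are continuous, and one which is orthogonal to all these processes is constant. The density process of $P$ with respect to $P'$ is orthogonal to them, because they are also local martingales under $P$. Hence $P=P'$.
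\end{proof}

\begin{proof}[Proof of Theorem $\ref{T:SF}$]
Assume that all initial measures lie in $\M_R$. We compare with the basic case $(\gamma^{R+1},0)$. By Proposition \ref{P:red}(2), this changes the transition probabilities at time $u$ by at most $C_R\sqrt u$. Recall also that $\|P_t(\mu,\cdot)-P_t(\nu,\cdot)\|_\Var$ is nonincreasing in $t$.

(1) Put $z=\|\mu-\nu\|_\Var$; we may assume $0<z\le1$. We have $\|\mu-\nu\|\le Cz$ and $\|\Poi(\lambda_0\mu)-\Poi(\lambda_0\nu)\|_\Var\le2\lambda_0z$. Lemma \ref{L:TV}, with $R+1$ in place of $R$, gives
\[
\|P_T(\mu,\cdot)-P_T(\nu,\cdot)\|_\Var\le C_R\big(z/T+\sqrt T\big),\qquad T\le1.
\]
Take $T=t\wedge z^{2/3}$.

(2) The product of two strong Feller kernels is continuous in total variation \cite[Chapter 1, \S5]{Re}. Hence, for $s>0$, the functions $S_sf$ with $|f|\le1$ are equicontinuous, and so $\|\mu_nS_s-\mu S_s\|_\Var\to0$. Let $s+T\le t\wedge1$. Apply Lemma \ref{L:TV} to the solutions started at $\mu$ and at $\mu_n$, both shifted by the time $s$. With Lemma \ref{L:cox}, we get
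\[
\limsup_n\|P_t(\mu_n,\cdot)-P_t(\mu,\cdot)\|_\Var\le C_{R,T}\,s+C_R\big(T+s+s/T\big)^{1/2}.
\]
Let $s\to0$ and then $T\to0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T:EP}$]
Fix $t>0$ and $\mu\ne0$, and let $\mathcal Z$ be the support of $P_t(\mu,\cdot)$. By the continuity of paths, an open set $O'$ with $P_t(\mu,O')>0$ also has $P_{t-s}(\mu,O')>0$ for all small $s$. So, for a Borel set $O$,
\begin{equation}\label{last}
P_s(\nu,O)>0\ \text{ for all $\nu\in O'$ and all }s\in(0,s_0)\quad\Longrightarrow\quad P_t(\mu,O)>0.
\end{equation}

\emph{Step 1: survival.} By Proposition \ref{P:red}(1), we may take $b(\nu)=n(\mu(1)-\nu(1))$. Put $y=m-\mu(1)$. As long as $|y|\le\mu(1)/2$, the drift of $y^4$ is at most $-2n\mu(1)y^4+Cy^2\le C/n$. So $|y|$ reaches $\mu(1)/2$ before time $t$ with probability at most $Ct/n$. Taking $n$ large shows that $P_t(\mu,\M^\circ)>0$.

\emph{Step 2: charging finitely many sets.} Let $\phi_1=1$, and let $\phi_2,\dots,\phi_j\in\D$ be nonnegative and nonzero. We claim that $O=\{\nu:\min_{i\le j}\nu(\phi_i)>0\}$ satisfies $P_t(\mu,O)>0$. Step 1 is the case $j=1$. By induction, there are $z\in(0,1)$ and $R$ such that
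\[
O'=\{\nu:\ \min\nolimits_{i<j}\nu(\phi_i)>z,\ \nu(1)<R-1\}
\]
has positive measure. For $\nu\in O'$, the process
\[
Z_u=X_u(S_{s-u}\phi_j)+\int_0^{s-u}\eta(S_v\phi_j)\,\dd v,\qquad u\le s,
\]
is a nonnegative $\Pp^R_\nu$-martingale, and $Z_0>0$ by irreducibility. Under $\widehat\Pp=(Z_s/Z_0)\Pp^R_\nu$ we have $X_s(\phi_j)>0$ almost surely. By Girsanov's theorem, the drift of $X(\phi_i)$ changes by $X_u(\gamma^R\phi_iS_{s-u}\phi_j)/Z_u$, which is bounded by $C_R\|\phi_i\|_\infty$. Hence, for small $s$ and uniformly in $\nu\in O'$,
\[
\widehat\Pp\Big(\max_{i<j}\,\sup_{u\le s}|X_u(\phi_i)-\nu(\phi_i)|<z\Big)\ge\frac12 .
\]
Thus $\Pp^R_\nu(X_s\in O,\ \tau_R>s)>0$. By Proposition \ref{P:red}(2), $P_s(\nu,O)>0$, and the claim follows from \eqref{last}.

\emph{Step 3: reweighting.} Let $f\in\D$, and consider the solution with $b=f/s$. Put $\widetilde X_u=e^{-uf/s}X_u$ for $u\le s$. For $\phi\in\D$, the process $\widetilde X_u(\phi)$ has drift $X_u(A(e^{-uf/s}\phi))+\eta(e^{-uf/s}\phi)$. Its bracket has density $X_u(\gamma e^{-2uf/s}\phi^2)$. Both are bounded independently of $s$ as long as $\widetilde X_u(1)$ stays bounded. So $X_s(e^{-f}\phi)-X_0(\phi)\to0$ in probability as $s\to0$, uniformly over $X_0\in\M_R$. By Proposition \ref{P:red}(1) and \eqref{last}, $\nu\in\mathcal Z$ implies $e^f\nu\in\mathcal Z$.

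Since $\mathcal Z$ is closed, it is invariant under multiplication by every nonnegative continuous function. By Step 2, it contains a measure which charges each of any finitely many given open balls. Taking small balls shows that $\mathcal Z$ contains all finitely supported measures. Hence $\mathcal Z=\M$.

Finally, let the motion be strong Feller as well. We use Khasminskii's argument. Suppose that $P_t(\mu,O)>0$ for a Borel set $O$, and let $t'>0$ and $\nu\ne0$. For $0<s<t\wedge t'$, the function $P_s(\cdot,O)$ is not identically zero, and it is continuous by Theorem \ref{T:SF}(2). As $P_{t'-s}(\nu,\cdot)$ has full support, $P_{t'}(\nu,O)>0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T:erg}$]
(1) Put $V(\mu)=\mu(\phi)$, which is comparable to $\mu(1)$. By \eqref{drift1},
\[
P_tV\le e^{-k_2t}V+(k_1+\eta(\phi))/k_2.
\]
By Theorem \ref{T:SF}(1), there is $\rho>0$ such that $\|P_1(\mu,\cdot)-P_1(\nu,\cdot)\|_\Var\le1$ for $\mu,\nu\in\M_\rho$. By Lemma \ref{L:mass}(1), $z_R:=\inf_{\mu\in\M_R}P_1(\mu,\M_\rho)>0$. Therefore
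\[
\|P_2(\mu,\cdot)-P_2(\nu,\cdot)\|_\Var\le2-z_R,\qquad\mu,\nu\in\M_R.
\]
So $V$ is a Lyapunov function, and all its sublevel sets are small. Under these two conditions, Harris' theorem \cite[Theorem 1.5]{HMS} gives a unique invariant probability measure and the bound $C(1+V(\mu))e^{-ct}$.

(2) Condition \eqref{drift2} implies \eqref{drift1} with $\phi=1$ and other constants. Apply (1) after time $1$, and use Lemma \ref{L:mass}(3).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T:QSD}$]
By Lemma \ref{L:mass}(2) and (3),
\begin{equation}\label{two}
P_{1/2}(\mu,\M^\circ)\le C(1\wedge\mu(1)),\qquad P_{1/2}(\mu,\M\setminus\M_R)\le C/R,
\end{equation}
and $\inf_\mu P_2(\mu,\{0\})>0$. In particular, extinction is certain.

\emph{Step 1: a positive eigenfunction.} Let $\mathcal C$ be the space of bounded continuous functions on $\M$ which vanish at $0$. By Theorem \ref{T:SF}(2), $P_t$ maps $\mathcal C$ into itself. By the same theorem and the Arzel\`a--Ascoli theorem on the compact set $\M_R$, the operator $P_{1/2}\I_{\M_R}P_{1/2}$ is compact on $\mathcal C$. By \eqref{two}, it converges in norm to $P_1$ as $R\to\infty$. So $P_1$ is compact.

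Take a nonzero $f\ge0$ in $\mathcal C$ with compact support in $\M^\circ$. Theorem \ref{T:EP} gives $P_1f\ge zf$ for some $z>0$. So the spectral radius $\kappa$ of $P_1$ lies in $(0,1]$. By the Krein--Rutman theorem, $P_1h_0=\kappa h_0$ for some nonzero $h_0\ge0$ in $\mathcal C$. Put $h=\int_0^1\kappa^{-s}P_sh_0\,\dd s$. Then $h\in\mathcal C$ and $P_th=\kappa^th$ for all $t$. By Theorem \ref{T:EP}, $h>0$ on $\M^\circ$.

\emph{Step 2: a lower bound for $h$.} Since $h(X_t)$ is a supermartingale,
\[
h(\mu)\ge\Pp_\mu(m\text{ hits }1)\,\min_{\nu(1)=1}h(\nu).
\]
If $\mu(1)\ge1$, this probability is $1$, because extinction is certain. For large $\theta$, the process $e^{\theta m}$ is a submartingale until $m$ leaves $(0,1)$. So for $\mu(1)<1$ the probability is at least $(e^{\theta\mu(1)}-1)/(e^\theta-1)$. Together with \eqref{two}, this gives
\begin{equation}\label{hbound}
P_t(\mu,\M^\circ)\le Ch(\mu),\qquad\mu\in\M,\ t\ge1/2.
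\end{equation}

\emph{Step 3: the Doob transform.} Consider the Markov kernel
\[
\widehat P(\mu,\dd\nu)=\frac{h(\nu)}{\kappa h(\mu)}P_1(\mu,\dd\nu)
\]
on $\M^\circ$, and the compact set $\mathcal K=\{\nu:1/R\le\nu(1)\le R\}$. By \eqref{two}, \eqref{hbound} and the Markov property at time $1/2$,
\[
\widehat P(\mu,\M^\circ\setminus\mathcal K)\le C\sup_{\M_{1/R}}h+C/R,\qquad\mu\in\M^\circ.
\]
Fix $R$ so large that this is at most $1/2$. The measures $\widehat P(\mu,\cdot)$ are mutually equivalent by Theorem \ref{T:EP}. They depend continuously on $\mu$ in total variation by Theorem \ref{T:SF}(2). So their distances are bounded away from $2$ on $\mathcal K\times\mathcal K$. It follows that
\[
\sup_{\mu,\nu\in\M^\circ}\|\widehat P^2(\mu,\cdot)-\widehat P^2(\nu,\cdot)\|_\Var<2.
\]
Hence $\sup_\mu\|\widehat P^n(\mu,\cdot)-\widehat\Lambda\|_\Var\le Ce^{-cn}$ for a probability measure $\widehat\Lambda$ on $\M^\circ$.

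\emph{Step 4: conclusion.} Let $f$ be Borel with $|f|\le\I_{\M^\circ}$, and let $s\in[1,2]$. By \eqref{hbound}, $|P_sf|\le Ch$. So, for any probability measure $\Lambda$ on $\M^\circ$,
\[
\Lambda(P_{n+s}f)=\kappa^n\Lambda\big(h\,\widehat P^n(P_sf/h)\big)=\kappa^n\Lambda(h)\big[\widehat\Lambda(P_sf/h)+O(e^{-cn})\big],
\]
uniformly in $f$, $s$ and $\Lambda$. For $f=\I_{\M^\circ}$ we have $\widehat\Lambda(P_sf/h)\ge\widehat\Lambda(P_2f/h)>0$.

Put $\Phi_t\Lambda=\Pp_\Lambda(X_t\in\cdot\mid X_t\ne0)$. Taking ratios, we see that the range of $\Phi_t$ has diameter at most $Ce^{-ct}$ in total variation. These ranges decrease in $t$, because $\Phi_{t+u}=\Phi_t\Phi_u$. So there is a probability measure $\Lambda_\circ$ on $\M^\circ$ with $\|\Phi_t\Lambda-\Lambda_\circ\|_\Var\le Ce^{-ct}$ for all $\Lambda$. Each $\Phi_u$ is continuous in total variation, and hence $\Phi_u\Lambda_\circ=\Lambda_\circ$. The same bound shows that there is no other quasi-stationary distribution.
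\end{proof}

It remains to deduce the result announced in the introduction.

\begin{proof}[Proof of Theorem $\ref{T:main}$]
Since $J$ is smooth, $\mu\mapsto\int J(\cdot,y)\,\mu(\dd y)$ is a bounded linear map from $H^{-r}$ to $C^r$. Since $G$ is smooth, $u\mapsto G(\cdot,u(\cdot))$ is Lipschitz on bounded subsets of $C^r$. So $\gamma$ satisfies the standing assumption, and clearly so does $b$. Brownian motion on $\T^d$ is strong Feller and irreducible. Finally,
\[
\mu(b(\mu))\le\|b_0\|_\infty\,\mu(1)-(\inf k)\,\mu(1)^2,
\]
so \eqref{drift2} holds with $\delta=2$. The four assertions follow from Theorems \ref{T:SF}(2), \ref{T:EP}, \ref{T:erg}(2) and \ref{T:QSD}.
\end{proof}

\end{document}
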